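\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ang}[1]{\left\langle#1\right\rangle}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\M}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\title{A short proof of Yang's lower bounds on tensor rank of\\ $(n,2,m)$ matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yang showed that, over every field, multiplying an $n\times 2$ matrix by a $2\times m$ matrix
has tensor rank at least $\ceil{\frac{24m+2}{5}}$ for $m\ge n=3$ and at least $(n+2)m+n-3$ for $m\ge n\ge 4$.
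We derive both bounds from one short count of dimensions of coordinatewise products of subspaces.
\end{abstract}

\section{Introduction}
Let $\F$ be a field. A decomposition of $\ang{n,2,m}$ with $r$ terms is an identity
\[AB=\sum_{j=1}^r \alpha_j(A)\beta_j(B)C_j\qquad \forall A\in\F^{n\times 2},\ B\in\F^{2\times m},\]
where the $\alpha_j,\beta_j$ are linear forms and $C_j\in\F^{n\times m}$.
We write $R(\ang{n,2,m})$ for the least possible number of terms.

For $m\ge n\ge 3$, Bl\"aser \cite{blaser99} proved $R(\ang{n,2,m})\ge nm+n+m-1$.
After Shitov \cite{shitov} found a short argument for $R(\ang{2,2,m})\ge\frac72 m$,
Yang \cite{yang} extended it to larger $n$ and obtained the following two theorems, valid over all fields.

\begin{theorem}[Yang]
\label{32m}
If $m\ge 3$, then $R(\ang{3,2,m})\ge\ceil{\frac{24m+2}{5}}$.
\end{theorem}

\begin{theorem}[Yang]
\label{n2m}
If $m\ge n\ge 4$, then $R(\ang{n,2,m})\ge (n+2)m+n-3$.
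\end{theorem}

Together with the Hopcroft--Kerr algorithm \cite{hopcroft}, Theorem \ref{32m} gives $R(\ang{3,2,m})=5m$ for $3\le m\le 6$.
The value for $m=3$ is due to Burichenko \cite{burichenko}.
The value for $m=5$ is due to Tsyganov et al.\ \cite{tsyganov},
who sharpened a first version of \cite{yang} to $R(\ang{3,2,m})>\frac{24m}{5}$.

We give a simpler, self-contained proof of both theorems.
The proof in \cite{yang}, the only earlier one that we know of, takes nine lemmas.
It builds a map on a space of skew-symmetric arrays, computes its kernel, and makes two rank estimates for a ``skew augmentation''.
It then finishes with three different arguments, for $n=3$, $n=4$ and $n\ge5$.
Here we observe that two product spaces span $\F^r$ and count their dimensions one summand at a time.
The skew arrays, their rank estimates and the equality analysis for $n=4$ are no longer needed,
and each theorem follows in a few lines from the same count (Lemma \ref{count}).
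We do keep Yang's normalization and one of Yang's expansion arguments, and prove both in Section \ref{sec:norm}.

\section{Previous work}
We begin by recasting Shitov's argument, which we know from its account in \cite[Section 2]{yang}, in a form that applies to every $n$.

Multiply vectors in $\F^r$ coordinatewise. This product is commutative, with identity $\one=(1,\dots,1)$.
For subspaces $V,V'$, let $VV'$ be the span of all products $vv'$ with $v\in V$, $v'\in V'$;
this is the Schur product of coding theory (see \cite{mz}).

Given a decomposition, define the following, for columns $w\in\F^{n\times1}$ and rows $u\in\F^{1\times m}$:
\begin{itemize}
    \item $a(w)=\left(\alpha_j\M{w&0}\right)_j$ and $b(w)=\left(\alpha_j\M{0&w}\right)_j$
    \item $x(u)=\left(\beta_j\M{u\\0}\right)_j$ and $y(u)=\left(\beta_j\M{0\\u}\right)_j$
    \item $W:\F^r\to\F^{n\times m}$, $W(v)=\sum_j v_jC_j$
    \item $\A=\im a$, \ $J=\im y$, \ $K=\ker W$, \ $k=\dim K$.
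\end{itemize}
By bilinearity, being a decomposition is equivalent to the identities
\begin{equation}
\label{identities}
W(a(w)x(u))=W(b(w)y(u))=wu,\qquad W(a(w)y(u))=W(b(w)x(u))=0.
\end{equation}
They show that $a$ and $y$ are injective and that $W$ is surjective, so
\[\dim\A=n,\qquad \dim J=m,\qquad r=nm+k.\]
They also give the inclusion $\A J\subseteq K$, which we use throughout.
Our task is to bound $k$ from below.
Section \ref{sec:norm} will show that we may assume $\one\in\A$.

\begin{lemma}
\label{span}
If $\one\in\A$, then $nm+k\le\dim\A K+\dim\A J$.
\end{lemma}
\begin{proof}
Write $\one=a(w_0)$ and put $z=b(w_0)$.
By \eqref{identities}, $W(x(u))=w_0u=W(zy(u))$, so $\im x\subseteq K+zJ$.
Also by \eqref{identities}, $W$ maps $\A(\im x)$ onto $\F^{n\times m}$. As $K\subseteq\A K$, we get
\[\F^r=K+\A(\im x)\subseteq \A K+z\A J.\]
Take dimensions.
\end{proof}

For $n=2$, let $\one,s$ be a basis of $\A$.
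Since $J\subseteq K$ and $sJ\subseteq K$, the space $\A K=K+sK$ has dimension at most $k+(k-m)$.
Since $\dim\A J\le k$, Lemma \ref{span} gives $2m+k\le 3k-m$, which is Shitov's bound $r\ge\frac72m$.

\begin{remark}
The relation $x(u)-zy(u)\in K$, and the idea of combining it with commutativity, are Shitov's.
Lemma \ref{span} takes the place of the kernel computation in \cite[Lemma 10]{yang}.
\end{remark}

\section{Strong normalization}
\label{sec:norm}
A decomposition remains valid over any extension field, so from now on $\F$ is infinite.
The next lemma is a special case of \cite[Lemma 6]{yang}.

\begin{lemma}
\label{normalize}
Without increasing $r$, we can arrange that $\one\in\A$ and that $sv\ne0$ for all nonzero $s\in\A$ and nonzero $v\in J$.
\end{lemma}
\begin{proof}
For $S\subseteq\{1,\dots,r\}$, let $a_S,b_S$ be the maps $a,b$ followed by projection to the coordinates in $S$.
For any $\tau\in\F$, replacing $(a,y)$ by $(a+\tau b,\ y-\tau x)$ preserves \eqref{identities}.
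A nonzero minor of $b_S$ is the leading coefficient, as a polynomial in $\tau$, of the corresponding minor of $a_S+\tau b_S$.
So after making this replacement with $\tau$ outside a finite set,
\begin{equation}
\label{generic}
\rk a_S\ge\rk b_S\qquad\text{for all } S.
\end{equation}

If $a_{\{j\}}=0$, then $b_{\{j\}}=0$ by \eqref{generic}, so $\alpha_j=0$ and we discard term $j$.
As $\F$ is infinite, some $a(w_0)$ now has no zero coordinate.
Divide each $\alpha_j$ by $a(w_0)_j$ and multiply $C_j$ by the same number.
Then $a(w_0)=\one$, and \eqref{generic} still holds.

Finally, let $v=y(u)\ne0$ have support $S$.
For $w\ne0$ we have $W(b(w)v)=wu\ne0$, so $b_S$ is injective.
By \eqref{generic}, so is $a_S$, which says that $a(w)v\ne0$ for $w\ne0$.
\end{proof}

We assume the conclusions of Lemma \ref{normalize} for the rest of the paper.
The second one is used only through the following lemma, whose proof adapts that of \cite[Lemma 14]{yang}.

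\begin{lemma}
\label{expand}
Let $V\subseteq J$ and $\T\subseteq\A$ be subspaces, and let $p\ge1$ be an integer with $p\le\dim V$ and $p<\dim\T$.
Then some $s\in\T$ satisfies $\dim(V+sV)\ge\dim V+p$.
\end{lemma}
\begin{proof}
Choose a projection $\pi$ onto $p$ of the coordinates such that $\pi(V)=\F^p$, and then a nonzero $s\in\T$ with $\pi(s)=0$.
The space $sV$ lies in $\ker\pi$, and $\dim sV=\dim V$ by Lemma \ref{normalize}.
Hence the restriction of $\pi$ to $V+sV$ has rank $p$ and nullity at least $\dim V$.
\end{proof}

Such an $s$ is not a multiple of $\one$, so $\one,s$ can be extended to a basis of $\A$.

\section{Proof of the lower bounds}
Let $n\ge3$, and take a basis $s_1,\dots,s_n$ of $\A$ with $s_1=\one$. Write $s=s_2$ and $t=s_n$, and define
\begin{itemize}
    \item $J_i=s_1J+\dots+s_iJ$ and $h_i=\dim J_i$
    \item $K_i=s_1K+\dots+s_iK$
    \item $P=\{v\in J: sv\in J\}$
    \item $N=\{v\in P: tv\in J\}$ and $\nu=\dim N$.
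\end{itemize}
Since $J_n=\A J\subseteq K$, we have $h_1\le\dots\le h_n\le k$.

All of our counting uses one form of the rank-nullity theorem: for subspaces $V,V'$ and a vector $c$,
\begin{equation}
\label{nullity}
\dim(V'+cV)-\dim V'=\dim V-\dim\{v\in V: cv\in V'\}.
\end{equation}
For example,
\begin{equation}
\label{h2}
h_2=2m-\dim P\le 2m-\nu.
\end{equation}

The count below proceeds along a flag, in the manner of Cartan's bound on the prolongation of a tableau \cite[Chapter IV]{eds},
except that the step $i=2$ is sharpened.
For $n=3$, the space $N$ also appears in \cite{yang,tsyganov}.

\begin{lemma}
\label{count}
For every such basis,
\begin{align}
(n-1)k&\ge(n+3)m-\nu+\sum_{i=3}^{n-1}h_i-h_n,\label{main}\\
h_n-h_{n-1}&\le m-\dim(N+sN).\label{last}
\end{align}
\end{lemma}
\begin{proof}
We bound $\dim\A K=\dim K_n$ step by step, starting from $\dim K_1=k$.
For $3\le i\le n$, the subspace $J_{i-1}$ of $K$ satisfies
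$s_iJ_{i-1}=\sum_{l<i}s_l(s_iJ)\subseteq K_{i-1}$. By \eqref{nullity},
\[\dim K_i-\dim K_{i-1}\le k-h_{i-1}.\]
For $i=2$ we use the subspace $J+tP$ of $K$ instead.
It satisfies $s(J+tP)=sJ+t(sP)\subseteq\A J\subseteq K_1$,
and by \eqref{nullity} and \eqref{h2} its dimension is $m+\dim P-\nu=3m-h_2-\nu$. Thus
\[\dim K_2-\dim K_1\le k-3m+h_2+\nu.\]
When we add these inequalities, $h_2$ cancels and leaves
\[\dim\A K\le nk-3m+\nu-\sum_{i=3}^{n-1}h_i.\]
Substituting this and $\dim\A J=h_n$ into Lemma \ref{span} gives \eqref{main}.

For \eqref{last}, note that $N+sN$ is a subspace of $J$ with
$t(N+sN)=tN+s(tN)\subseteq J+sJ\subseteq J_{n-1}$, and apply \eqref{nullity}.
\end{proof}

It remains to choose $s$. We apply Lemma \ref{expand} to $N$ when $n=3$, and to $J$ when $n\ge4$.

\subsection{$n=3$}
Here $N=\{v\in J:\A v\subseteq J\}$ does not depend on the basis, and \eqref{main} reads
\[2k+h_3\ge 6m-\nu.\]

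If $\nu\le1$, then $h_3\le k$ gives $3k\ge6m-1$. Hence $k\ge2m$, and $r\ge5m\ge\frac{24m+2}{5}$.

If $\nu\ge2$, use Lemma \ref{expand} with $(V,\T,p)=(N,\A,2)$ to choose $s$ with $\dim(N+sN)\ge\nu+2$.
Adding \eqref{h2} and \eqref{last} gives $h_3\le3m-2\nu-2$. Since $k\ge h_3$,
\[5k\ge2(2k+h_3)-h_3\ge(12m-2\nu)-(3m-2\nu-2)=9m+2.\]
Thus $r=3m+k\ge\frac{24m+2}{5}$, and Theorem \ref{32m} follows because $r$ is an integer. \qed

\subsection{$n\ge4$}
We must show that $k\ge2m+n-3$.
Use Lemma \ref{expand} with $(V,\T,p)=(J,\A,n-1)$ to choose $s$ with $h_2\ge m+n-1$, and complete the basis arbitrarily.

If $h_n-h_{n-1}\ge m$, then $k\ge h_n\ge h_2+m\ge2m+n-1$ and we are done.
Otherwise we claim that
\[h_n-h_{n-1}<m-\nu.\]
For $\nu=0$ this is our assumption.
For $\nu>0$, Lemma \ref{expand} with $(V,\T,p)=(N,\spn\{\one,s\},1)$ shows that $\dim(N+sN)>\nu$, and the claim follows from \eqref{last}.

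Substituting the claim into \eqref{main}, and using $h_i\ge h_2$ for the $n-4$ remaining summands,
\[(n-1)k>(n+2)m+\sum_{i=3}^{n-2}h_i\ge(n+2)m+(n-4)(m+n-1)=(n-1)(2m+n-4).\]
Hence $k\ge2m+n-3$, so $r=nm+k\ge(n+2)m+n-3$. This proves Theorem \ref{n2m}. \qed

\end{document}
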